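\documentclass[aip,amsmath,amssymb,reprint]{revtex4-2}

\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{The Universe under arbitrary driving: An optimal heating law for cyclic cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Linearised gravitons in a spatially flat Universe are shown to obey a heating bound which holds for every smooth expansion history and every homogeneous quantum state. No periodicity, genericity or initial vacuum is assumed. If the scale factor stays between two positive bounds, the graviton energy density can remain bounded only if the number of cycles of a given amplitude completed by time $t$ is $O(\ln^3|t|)$, in the past as well as the future. A construction shows that the exponent $3$ is optimal. For cycles of bounded duration and Hubble rate the heating is exponential. If the scale factor is unrestricted, an eternal sequence of cycles of bounded duration can avoid unbounded heating only if spacetime is geodesically incomplete or grows at least exponentially in both time directions.
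\end{abstract}

\maketitle

\section{Introduction}

A quantum system with a time-dependent Hamiltonian tends to absorb energy from whatever drives it. Under periodic driving, generic interacting systems are expected to approach infinite temperature \cite{LDM}. Much less is known about drives which follow no pattern.

Vieira \cite{Vieira} observed that the metric of an evolving Universe acts as such a drive, and argued that periodic cosmologies are therefore generically inconsistent. This is a quantum counterpart of Tolman's entropy problem \cite{Tolman}. The argument rests on a generic expectation, gives no rate, and leaves open non-periodic cycles, integrable dynamics and disorder. Ref.~\onlinecite{Vieira} also suggested that enough net expansion should suppress the effect, and that otherwise the cycles should grow in both time directions.

Quantitative results are available for free fields. Parametric resonance has been studied in particular oscillating models \cite{Graham,Mithani,Damour}. For periodic or stationary random drives, the existence of unstable modes is a question of classical spectral theory \cite{Borg,Kotani,Amin}. Closest to the present work, Ageeva and Stepanov \cite{AS} used scattering trace identities \cite{ZF} to bound graviton production independently of the profile of the scale factor. For an initial vacuum, and a contraction by $A$ e-folds followed by re-expansion between identical static regions, they found
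\begin{equation}
\int_0^\infty k^2\ln(1+N_k)\,dk\ge\frac{2\pi}{L^3}\left(12A^2+A^4\right),
\label{eq:AS}
\end{equation}
where $N_k$ is the final occupation number and $L$ is the conformal duration. Such logarithmic moments grow linearly when a cycle is repeated, and a lower bound on one of them forces at most power-law growth of the energy.

Here I prove a bound on the energy density itself, for arbitrary histories and arbitrary homogeneous states. It is exponential in the cube root of the number of cycles, and the cube root cannot be improved. It settles the non-periodic case left open in Ref.~\onlinecite{Vieira} for gravitons in flat cosmologies. It also shows that exponential change of the scale factor, which is the premise of incompleteness arguments against cyclic models \cite{BGV,Kinney}, is forced whenever the cycles persist and the heating stays bounded.

Section \ref{sec:driven} describes gravitons as a driven system. Section \ref{sec:cyclic} proves the bound (Subsection \ref{subsec:heating}), applies it to cyclic models (Subsection \ref{subsec:problem}), and examines the ways around it (Subsection \ref{subsec:evading}). Section \ref{sec:conclusions} concludes.

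\section{Gravitons as a driven quantum system \label{sec:driven}}

Take $\hbar=c=1$ and the metric $ds^2=-dt^2+a^2d\mathbf{x}^2$, with $a$ smooth and positive. Primes denote derivatives with respect to conformal time, $d\eta=dt/a$. Write $u=\ln a$ and $q=u'=aH$, where $H$ is the Hubble rate. No field equation is imposed on $a$, so it may already include any homogeneous backreaction.

Each graviton polarisation has the action of a massless minimally coupled scalar \cite{Grishchuk},
\begin{equation}
S=\frac12\int d\eta\,d^3x\,a^2\left[h'^2-(\nabla h)^2\right].
\label{eq:action}
\end{equation}
For a mode of comoving wavenumber $k$, the canonical pair $X=\sqrt{k}\,ah$, $P=ah'/\sqrt{k}$ obeys
\begin{equation}
X'=qX+kP,\qquad P'=-kX-qP.
\label{eq:XP}
\end{equation}
This is an oscillator with Hamiltonian $\frac{k}{2}(X^2+P^2)+\frac{q}{2}(XP+PX)$, driven by $q$.

Let $M_k\in SL(2,\mathbb{R})$ be the transfer matrix of Eq.~(\ref{eq:XP}) over an interval $0\le\eta\le L$, and let $r=\ln\|M_k\|$. Then $r$ is subadditive over consecutive intervals, and $r\le\int|q|\,d\eta$. The complex solution $X+iP=e^{-ik\eta}\alpha$, $X-iP=e^{ik\eta}\beta$, with $\alpha(0)=1$ and $\beta(0)=0$, defines the Bogoliubov coefficients:
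\begin{equation}
\alpha'=qe^{2ik\eta}\beta,\qquad \beta'=qe^{-2ik\eta}\alpha.
\label{eq:ab}
\end{equation}
At the end of the interval, $|\alpha|=\cosh r$ and $|\beta|=\sinh r$. Integrating the second equation by parts gives
\begin{equation}
|\beta|\le\frac{e^{\int|q|d\eta}}{2k}\left[2\sup|q|+\int\left(|q'|+q^2\right)d\eta\right].
\label{eq:UV}
\end{equation}

By a \emph{homogeneous state} I mean any translation-invariant state with well-defined power spectra. It may be mixed, anisotropic or non-Gaussian. Let $\Gamma_k$ be the real symmetric matrix of symmetrised second moments of $(X,P)$, averaged over directions and polarisations. It is normalised to be the identity in the Minkowski vacuum. The uncertainty principle and Eq.~(\ref{eq:XP}) give
\begin{equation}
\det\Gamma_k\ge1,\qquad \Gamma_k(L)=M_k\Gamma_k(0)M_k^{\mathsf T}.
\label{eq:Gamma}
\end{equation}
The averaging preserves the first relation because $\sqrt{\det}$ is concave on positive $2\times2$ matrices.

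Counting gravitons at a given time requires a reference vacuum, which is a family of positive matrices $\Omega_k$ of unit determinant. The occupation numbers and the energy density of both polarisations are then
\begin{gather}
1+2N_k=\tfrac12\tr\left(\Omega_k^{-1}\Gamma_k\right),\\
\rho=\frac{1}{\pi^2a^4}\int_0^\infty k^3N_k\,dk .
\end{gather}
Define $\nu_k$ by $1+2\nu_k=\frac12\tr\Omega_k$. The results below hold for \emph{every} reference vacuum such that
\begin{equation}
\nu_k\le\min\left\{1,(a\mu/k)^2\right\}
\label{eq:admissible}
\end{equation}
for some energy scale $\mu$. In a static region the usual vacuum has $\mu=0$. Adiabatic vacua, cut off in the infrared, have $\mu$ of the order of the local curvature scale. The degree of heating will be measured by
\begin{equation}
\Theta=\max\{\rho^{1/4},\mu\}.
\end{equation}
No thermal spectrum is implied.

One choice of $\Omega_k$, the state of low energy \cite{Olbermann}, ties $\rho$ to the renormalised stress tensor. Average the energy density with a smooth normalised weight $f\ge0$ over a window around $t$ in which $\int|q|\,d\eta\le\frac12$. With $M_k$ denoting the evolution from $t$ to $\tilde t$, a mode contributes $\frac k4\tr(E_k\Gamma_k)$, where
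\[
E_k=\int f\,a^{-4}M_k^{\mathsf T}M_k\,d\tilde t .
\]
For $\Omega_k^{-1}=E_k/\sqrt{\det E_k}$, this contribution is $k\sqrt{\det E_k}\,(N_k+\frac12)$. Concavity gives
\[
\sqrt{\det E_k}\ge\int f a^{-4}d\tilde t\ge e^{-2}a(t)^{-4}.
\]
Renormalisation is state independent, so the averaged renormalised energy density exceeds its lowest possible value by at least $e^{-2}\rho$. The first inequality also gives $\nu_k\le\sup|\beta|^2$, with the supremum taken over the window. Equation (\ref{eq:admissible}) then follows from $r\le\frac12$ and Eq.~(\ref{eq:UV}). If $H$ and $dH/dt$ are bounded, a window of fixed width gives a $\mu$ which is bounded uniformly in time.

\section{Cyclic cosmologies \label{sec:cyclic}}

\subsection{Heating under arbitrary driving \label{subsec:heating}}

Consider two times $t_0<t_1$, corresponding to $\eta=0$ and $\eta=L$. For a function $f$ on this interval, define the seminorm
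\[
[f]=\sup\Big(\sum_j|f(\eta_{j+1})-f(\eta_j)|^2\Big)^{1/2},
\]
where the supremum is over finite increasing sequences of times. The amount of cycling is measured by
\begin{equation}
Q=[\ln a]^2 .
\end{equation}
Call an interval a \emph{$\delta$-swing} if the values of $\ln a$ at its ends differ by at least $\delta>0$. A history containing $n$ non-overlapping $\delta$-swings has $Q\ge n\delta^2$. The state enters only through the comoving energy scale
\begin{equation}
\Lambda=2\left[a(t_0)\Theta(t_0)+a(t_1)\Theta(t_1)\right].
\end{equation}

\begin{theorem}\label{thm:main}
For every smooth positive scale factor and every homogeneous state,
\begin{equation}
1+\Lambda L\ge\exp\left(\tfrac12Q^{1/3}-3\right)
\label{eq:main}
\end{equation}
and
\begin{equation}
\int_{t_0}^{t_1}aH^2\,dt\le8\Lambda .
\label{eq:sum}
\end{equation}
If also $|q|\le q_*$, and there are $n$ non-overlapping $\delta$-swings, each of conformal duration at most $\tau$, then
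\begin{equation}
1+\Lambda\tau\ge\exp\left(\frac{nY^3}{12q_*\tau}\right),\quad Y=\tfrac12\arsinh\frac{\delta}{2}.
\label{eq:exp}
\end{equation}
\end{theorem}

Both endpoints must appear in $\Lambda$, since a suitably squeezed initial state evolves into the vacuum.

The proof compares the geometry and the state through the value of $\alpha$ at imaginary wavenumber. The use of this quantity to control norms of a potential comes from the theory of integrable equations \cite{KVZ,KT,BD}, and Step 1 is a standard dispersion relation. Step 3 is a nonlinear analogue of the embedding of the Besov space $B^{1/2}_{2,1}$ in the functions of bounded quadratic variation \cite{Peetre}. Assume throughout that $\Lambda<\infty$, as otherwise there is nothing to prove.

\emph{Step 1: a dispersion relation.} For $\kappa>0$, let $y=y_\kappa(\eta)$ solve
\begin{equation}
y'=q-\kappa\sinh2y,\qquad y(0)=0,
\label{eq:y}
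\end{equation}
and define
\begin{equation}
G(\kappa)=\kappa\int_0^L(\cosh2y-1)\,d\eta .
\end{equation}
The function $z=\kappa\sinh2y$ obeys $z'=2\kappa(q-z)\cosh2y$ with $z(0)=0$. Hence
\begin{equation}
|z|\le\sup|q|,\quad |z-q|\le|q(0)|e^{-2\kappa\eta}+\frac{\sup|q'|}{2\kappa}.
\label{eq:z}
\end{equation}
In particular, $y_\kappa$ exists on all of $[0,L]$ and tends uniformly to zero as $\kappa\to\infty$.

The solution of Eq.~(\ref{eq:ab}) is entire in $k$. Setting $\gamma=e^{2ik\eta}\beta$ gives $\alpha'=q\gamma$ and $\gamma'=2ik\gamma+q\alpha$. For $\operatorname{Im}k\ge0$ it follows that
\begin{align*}
(|\alpha|^2-|\gamma|^2)'&=4|\gamma|^2\operatorname{Im}k\ge0,\\
(|\alpha|^2+|\gamma|^2)'&\le2|q|\,(|\alpha|^2+|\gamma|^2).
\end{align*}
Thus $1\le|\alpha|\le e^{\int|q|d\eta}$. At $\eta=L$, the function $\ln|\alpha|$ is therefore bounded and harmonic in the upper half plane, and it is even on the real axis. Poisson's formula gives $\ln|\alpha(i\kappa)|=\langle\ln|\alpha|\rangle_\kappa$, where
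\[
\langle f\rangle_\kappa=\frac2\pi\int_0^\infty\frac{\kappa f(k)}{k^2+\kappa^2}\,dk
\]
is an average with total weight one.

At $k=i\kappa$, the ratio $\zeta=\gamma/\alpha$ obeys $\zeta'=q(1-\zeta^2)-2\kappa\zeta$, so $\zeta=\tanh y$. Then
\[
(\ln\alpha)'=q\tanh y=(\ln\cosh y)'+\kappa(\cosh2y-1).
\]
Integrating, and dropping the term $\ln\cosh y(L)\ge0$, yields
\begin{equation}
G(\kappa)\le\tfrac12\left\langle\ln|\alpha|^2\right\rangle_\kappa .
\label{eq:disp}
\end{equation}

\emph{Step 2: the state bounds $G$ from above.} Write $\Gamma_k(0)=c\,UU^{\mathsf T}$ with $c\ge1$ and $\det U=1$. Set $s_0=\ln\|U\|=\ln\|U^{-1}\|$ and $s_1=\ln\|M_kU\|$. Then $r\le s_0+s_1$, and so
\begin{align}
|\alpha|^2&\le\cosh^2(s_0+s_1)\le\cosh2s_0\cosh2s_1\nonumber\\
&\le\tfrac12\tr\Gamma_k(0)\cdot\tfrac12\tr\Gamma_k(L).
\label{eq:ends}
\end{align}

Now consider either endpoint, in a basis where $\Omega_k$ is diagonal. The diagonal entries of $\Omega_k$ are $1+2\nu\pm2\sqrt{\nu(1+\nu)}$. Those of $\Omega_k^{-1/2}\Gamma_k\Omega_k^{-1/2}$ are $1+2N\pm x$, where $|x|\le2\sqrt{N(1+N)}$ by Eq.~(\ref{eq:Gamma}). Using the arithmetic--geometric mean inequality and $\nu\le1$,
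\begin{align*}
\tfrac12\tr\Gamma_k&\le(1+2N)(1+2\nu)+4\sqrt{N(1+\nu)\,\nu(1+N)}\\
&\le1+4N+4\nu+8N\nu\le1+4\nu+12N .
\end{align*}
Suppose $\Theta>0$, and set $\lambda=3a\Theta$ and $w=(1+\lambda^2/k^2)^2$. Then $w\ge1+4\nu$ by Eq.~(\ref{eq:admissible}), and $\langle\ln w\rangle_\kappa=4\ln(1+\lambda/\kappa)$.

The product $(k^2+\kappa^2)(k^2+\lambda^2)$ is at least $k^2(\kappa+\lambda)^2$ and at least $\kappa^2\lambda^2$. It is therefore at least their geometric mean, $k\kappa\lambda(\kappa+\lambda)$. Consequently
\begin{align*}
\Big\langle\frac{12N}{w}\Big\rangle_\kappa
&=\frac{24}{\pi}\int_0^\infty\frac{\kappa k\cdot k^3N_k\,dk}{(k^2+\kappa^2)(k^2+\lambda^2)^2}\\
&\le\frac{24\pi a^4\rho}{\lambda^3(\kappa+\lambda)}\le\frac{\lambda}{\kappa+\lambda},
\end{align*}
since $24\pi<81$. Jensen's inequality and $1+x\le(1+x/3)^4$, for $x\ge0$, now give
\begin{align*}
\left\langle\ln\tfrac12\tr\Gamma_k\right\rangle_\kappa
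&\le4\ln\Big(1+\frac\lambda\kappa\Big)+\ln\Big(1+\frac{\lambda}{\kappa+\lambda}\Big)\\
&\le4\ln\Big(1+\frac{4a\Theta}{\kappa}\Big).
\end{align*}
This also holds when $\Theta=0$, because then $N=\nu=0$. Combining it with Eqs.~(\ref{eq:disp}) and (\ref{eq:ends}), and using the concavity of the logarithm,
\begin{equation}
G(\kappa)\le4\ln(1+\Lambda/\kappa)\qquad\text{for all }\kappa>0 .
\label{eq:master}
\end{equation}

\emph{Step 3: $G$ bounds the amount of cycling.} The function $g_\kappa=-\kappa\,\partial_\kappa y_\kappa$ isolates the part of $\ln a$ which varies on the time scale $1/\kappa$. Differentiating Eq.~(\ref{eq:y}) gives
\[
g'+pg=\kappa\sinh2y,\qquad p=2\kappa\cosh2y,\qquad g(0)=0 .
\]
Square this equation, divide by $p$ and integrate:
\[
\int_0^L\Big(\frac{g'^2}{p}+pg^2\Big)d\eta+g(L)^2
=\frac\kappa2\int_0^L\frac{\sinh^22y}{\cosh2y}\,d\eta .
\]
The right-hand side is at most $G(\kappa)$, because $(c^2-1)/c\le2(c-1)$ for $c\ge1$. The total variation of $g|g|$, which is $\int2|gg'|\,d\eta$, is therefore at most $G(\kappa)$. Any two real numbers satisfy $(x_1-x_2)^2\le2\big|x_1|x_1|-x_2|x_2|\big|$, so
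\begin{equation}
[g_\kappa]^2\le2G(\kappa).
\label{eq:gvar}
\end{equation}

Since $y_\kappa\to0$ as $\kappa\to\infty$, one can decompose
\[
u=v+\int_{1/L}^\infty g_\kappa\,\frac{d\kappa}{\kappa},\qquad v=u-y_{1/L}.
\]
Here $v'=L^{-1}\sinh2y_{1/L}$. Writing $\sinh^2=(\cosh-1)(\cosh+1)$ and $G_*=G(1/L)$, the Cauchy--Schwarz inequality gives
\[
[v]\le\int_0^L|v'|\,d\eta\le\sqrt{G_*(G_*+2)}.
\]
By the triangle inequality and Eq.~(\ref{eq:gvar}),
\begin{equation}
\sqrt Q\le\sqrt{G_*(G_*+2)}+\int_{1/L}^\infty\sqrt{2G(\kappa)}\,\frac{d\kappa}{\kappa}.
\label{eq:Q}
\end{equation}

\emph{Step 4: the three inequalities.} Insert Eq.~(\ref{eq:master}) into Eq.~(\ref{eq:Q}), and set $m=\ln(1+\Lambda L)$. The substitution $s=\ln(1+\Lambda/\kappa)$ has $|d\kappa/\kappa|=ds/(1-e^{-s})\le(1+1/s)\,ds$. Hence
\[
\sqrt Q\le\sqrt{8m}\left(\sqrt{2m+1}+\tfrac23m+2\right)\le\sqrt{8m}\left(m+\tfrac{11}{3}\right),
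\]
where $\sqrt{2m+1}\le(m+5)/3$ was used. The arithmetic--geometric mean inequality gives $Q\le8(m+3)^3$, which is Eq.~(\ref{eq:main}).

Next, Eq.~(\ref{eq:z}) and dominated convergence show that, as $\kappa\to\infty$,
\[
\kappa G(\kappa)=\int_0^L\frac{z^2\,d\eta}{1+\cosh2y}\longrightarrow\frac12\int_0^Lq^2d\eta .
\]
Since $\kappa G\le4\Lambda$ and $q^2d\eta=aH^2dt$, Eq.~(\ref{eq:sum}) follows. This limit corresponds to the lowest trace identity of Refs.~\onlinecite{ZF,AS}.

Finally, take $\kappa=1/\tau$, and let $y_*$ be the maximum of $|y|$ on one of the $n$ swings. Integrating Eq.~(\ref{eq:y}) across the swing gives $\delta\le2y_*+\sinh2y_*\le2\sinh2y_*$, so $y_*\ge Y$. The swing lasts at least $\delta/q_*\ge4Y/q_*$, and $|y'|\le2q_*$ by Eq.~(\ref{eq:z}). Integrating on one side of the maximum shows that the swing contributes at least
\[
\int_0^{Y/2q_*}(Y-2q_*x)^2dx=\frac{Y^3}{6q_*}
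\]
to $\int y^2d\eta$. As $\cosh2y-1\ge2y^2$, this gives $G(1/\tau)\ge nY^3/(3q_*\tau)$. Equation (\ref{eq:exp}) then follows from Eq.~(\ref{eq:master}). \hfill$\square$

\subsection{The heating problem without periodicity \label{subsec:problem}}

Theorem \ref{thm:main} treats its two endpoints symmetrically, so its consequences hold towards both the past and the future. Fix $\delta>0$, and let $n(t)$ be the largest number of non-overlapping $\delta$-swings between the times $0$ and $t$.

\begin{corollary}\label{cor:bounded}
Suppose that $0<a_-\le a(t)\le a_+$, that $\mu$ is bounded, and that $\rho(0)<\infty$. Then the following hold in either limit $t\to\pm\infty$.

(i) If $\rho$ stays bounded, then
\begin{equation}
\limsup\frac{n(t)}{\ln^3|t|}\le\frac{8}{\delta^2}.
\label{eq:logcube}
\end{equation}

(ii) If $n(t)/\ln^3|t|\to\infty$, then $\rho(t)$ diverges faster than every power of $|t|$.

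(iii) If $H$ is bounded and every interval of some fixed duration $T$ contains a $\delta$-swing, then $\rho(t)\ge e^{c|t|}$ for all large $|t|$. The constant $c>0$ does not depend on the state.
\end{corollary}

To see this, note that $L\le|t|/a_-$. Equation (\ref{eq:main}) then reads
\[
\Theta(t)+\Theta(0)\ge\frac{a_-}{2a_+|t|}\left(e^{(\delta^2n(t))^{1/3}/2-3}-1\right),
\]
which gives (i) and (ii). For (iii), use Eq.~(\ref{eq:exp}) with $n=\lfloor|t|/T\rfloor$, $\tau=T/a_-$ and $q_*=a_+\sup|H|$. \hfill$\square$

Case (iii) includes every non-constant smooth periodic or quasiperiodic scale factor, with no exceptional frequencies or profiles. Case (ii) includes cycles of arbitrary shape whose durations grow like any power of the cycle number $j$, or even like $\exp(j^{b})$ with $b<1/3$. A divergence of $\rho$ means, physically, that the description by weak gravitational waves on a homogeneous cyclic background cannot last.

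The bound is restrictive even when the cycles are very slow. Consider $j$ identical cycles of $60$ e-folds, so that $Q\ge7200j$. Suppose that, at both ends, $a\Theta$ times the conformal period is at most $10^{62}$. This exceeds the ratio of the present Hubble length to the Planck length. Then $\Lambda L\le4\times10^{62}j$, and Eq.~(\ref{eq:main}) requires $j<5000$. From the same data, the trace-identity bound (\ref{eq:sum}), with $\int q^2d\eta\ge(120j)^2/L$, requires only $j<3\times10^{59}$.

\subsection{Ways around the heating problem \label{subsec:evading}}

\subsubsection{Ever slower cycles}

Equation (\ref{eq:logcube}) leaves room for infinitely many cycles if they slow down fast enough. This possibility is realised.

\begin{theorem}\label{thm:sharp}
For every $\delta>0$ there is a smooth scale factor, static in the past and oscillating forever between $1$ and $e^\delta$, with the following properties. The curvature is bounded. Starting from the vacuum, $\Theta(t)$ is bounded for all time. For some $c>0$ and all large $t$, $n(t)\ge c\ln^3t$.
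\end{theorem}

Thus the exponent $3$ in Eq.~(\ref{eq:logcube}) cannot be lowered, and the exponent $1/3$ in Eq.~(\ref{eq:main}) cannot be raised. The construction spreads each cycle over many time scales, and spaces the cycles so as to avoid constructive interference.

\emph{A single cycle.} Let $\phi$ be smooth, even, supported in $[-1,1]$ and non-increasing on $[0,1]$, with $\phi(0)=1$. For $\sigma\ge1$, take
\begin{equation}
u_\sigma(\eta)=\frac\delta\sigma\int_\sigma^{2\sigma}\phi(\eta e^{-s})\,ds .
\end{equation}
This function is supported in $|\eta|\le e^{2\sigma}$. It rises monotonically to $\delta$ and falls back, so $\int|q|\,d\eta=2\delta$. Below, constants denoted by $C$ or $C_p$ may depend on $\delta$ and $\phi$, but not on $\sigma$ or $k$. Differentiating under the integral gives
\begin{equation}
|u_\sigma^{(p)}(\eta)|\le\frac{C_p}{\sigma\max\{e^\sigma,|\eta|\}^p},\qquad p\ge1 .
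\label{eq:symbol}
\end{equation}
I claim that the Bogoliubov coefficient of this cycle obeys
\begin{equation}
|\beta|\le C\min\left\{ke^{2\sigma},\ \sigma^{-1},\ (ke^\sigma)^{-4}\right\}.
\label{eq:beta}
\end{equation}
Since $r\le2\delta$, one has $r\le|\beta|\le Cr$, and it suffices to bound either quantity.

On an interval $[-x_0,x_0]$, set $v=u_\sigma-u_\sigma(x_0)\in[0,\delta]$. The variables $\tilde X=e^{-v}X$ and $\tilde P=e^{v}P$ equal $X$ and $P$ at both ends. They obey $\tilde X'=ke^{-2v}\tilde P$ and $\tilde P'=-ke^{2v}\tilde X$. Differentiating $\tilde X^2+\tilde P^2$ shows that this interval has
\[
r\le k\int\sinh2v\,d\eta\le Ck\int v\,d\eta .
\]
The choice $x_0=e^{2\sigma}$ gives the first bound in Eq.~(\ref{eq:beta}).

For $x_0=1/k$, Eq.~(\ref{eq:symbol}) gives $v\le(C/\sigma)\ln(x_0/|\eta|)$, so the central interval has $r\le C/\sigma$. On each of the two outer regions $|\eta|\ge1/k$, Eqs.~(\ref{eq:UV}) and (\ref{eq:symbol}) also give $r\le C/\sigma$. Subadditivity proves the second bound.

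For the third, rescale $\eta$ by $e^\sigma$, which replaces $k$ by $ke^\sigma$. The rescaled $q$ and each of its derivatives are bounded in $L^1$, uniformly in $\sigma$. For smooth compactly supported $f$, integrate by parts, use Eq.~(\ref{eq:ab}) and exchange the order of integration to obtain
\begin{gather*}
\int fe^{-2ik\eta}\alpha\,d\eta=\frac1{2ik}\int(\mathcal Df)\,e^{-2ik\eta}\alpha\,d\eta,\\
\mathcal Df=f'+q\int_\eta^\infty qf\,d\tilde\eta .
\end{gather*}
The map $\mathcal D$ preserves compact support. It is bounded from the Sobolev space $W^{p+1,1}$ to $W^{p,1}$, uniformly in $\sigma$. Applying the identity four times, starting from $f=q$, and using $|\alpha|\le e^{2\delta}$ proves the third bound.

\emph{The sequence of cycles.} Let cycle $j$ have $\sigma_j=Bj^{1/3}$ and coefficients $\alpha_j,\beta_j$. Choose $B\ge1$ with $B^3\ge12C^2$, where $C$ is the constant in Eq.~(\ref{eq:beta}). Precede cycle $j$ by a static interval of length $\Delta_j\in[1,1+j^2e^{2\sigma_j}]$.

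Let $N^{(j)}$ be the occupation number after cycle $j$, with $N^{(0)}=0$, and abbreviate $N=N^{(j-1)}$. Composition of Bogoliubov transformations gives
\begin{multline*}
1+2N^{(j)}=(1+2|\beta_j|^2)(1+2N)\\
+4|\alpha_j\beta_j|\sqrt{N(1+N)}\cos(2k\Delta_j+\theta),
\end{multline*}
with $\theta$ independent of $\Delta_j$. The average of this expression over $\Delta_j$ is at most $(1+\varepsilon_j)(1+2N)$, where
\[
\varepsilon_j(k)=2|\beta_j|^2+\frac{2|\alpha_j\beta_j|}{kj^2e^{2\sigma_j}} .
\]

For $k=e^{-s}\le1$, the second bound in Eq.~(\ref{eq:beta}) gives
\[
\sum_{\sigma_j\le2s}2|\beta_j|^2\le\frac{2C^2}{B^2}\sum_{j\le(2s/B)^3}j^{-2/3}\le\frac{12C^2s}{B^3}\le s .
\]
By the third bound, the terms with $\sigma_j>2s$ add at most $2C^2\sum_je^{-4\sigma_j}<\infty$. By the first, the second term of $\varepsilon_j$ is $O(j^{-2})$ uniformly in $k$. For $k\ge1$, use the third bound throughout. Altogether, for some constant $C'$,
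\begin{equation}
\sum_j\varepsilon_j(k)\le
\begin{cases}
\ln(1/k)+C', & k\le1,\\
C'k^{-5}, & k\ge1 .
\end{cases}
\label{eq:eps}
\end{equation}

Now define
\[
Z_j=\int_0^\infty k^3\Big[(1+2N^{(j)})\prod_{i>j}(1+\varepsilon_i)-1\Big]dk .
\]
Equation (\ref{eq:eps}) shows that $Z_0<\infty$. With the earlier intervals fixed, the average of $Z_j$ over $\Delta_j$ is at most $Z_{j-1}$. Each $\Delta_j$ can therefore be chosen in turn so that $Z_j\le Z_{j-1}$. In every static interval, where the vacuum is unambiguous, it follows that $\rho\le Z_0/(2\pi^2)$.

Over any part of a cycle, Eqs.~(\ref{eq:UV}) and (\ref{eq:symbol}) give $|\beta|\le k_0/k$, with $k_0$ independent of $j$. During a cycle, take $\Omega_k$ to be the identity for $k<k_0$, and the evolved vacuum of the preceding static interval for $k\ge k_0$. This satisfies Eq.~(\ref{eq:admissible}) with $\mu=k_0$. For $k\ge k_0$, $N_k$ is then constant through the cycle. For $k<k_0$, $1+2N_k$ grows by at most a factor $e^{4\delta}$. Hence $\Theta$ is bounded at all times.

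The curvature is bounded by Eq.~(\ref{eq:symbol}). Cycle $j$ ends by the cosmic time $4e^\delta j^3\exp(2Bj^{1/3})$, which gives $n(t)\ge c\ln^3t$. \hfill$\square$

\subsubsection{Net expansion}

If the cycles do not slow down, the scale factor must leave every bounded range, as it does in the model of Ijjas and Steinhardt \cite{IS}. The next result shows that no slow drift suffices.

\begin{theorem}\label{thm:drift}
Let $a$ be defined for all real $t$, and let $0<\delta\le1$. Suppose that every interval of duration $T$ contains a $\delta$-swing, and that some homogeneous state has $\Theta(t)\le\Theta_*$ for all $t$. Then
\begin{equation}
\liminf_{t\to\pm\infty}\frac{|\ln a(t)|}{|t|}\ge\frac{\delta^2}{513\,\ell^2\,T},
\label{eq:drift}
\end{equation}
where $\ell=10+\ln(1+\Theta_*T/\delta^2)$. Moreover, either $a\to0$ in exactly one time direction, in which null geodesics are incomplete, or $a\to\infty$ in both.
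\end{theorem}

The required rate depends only logarithmically on the tolerated energy density.

For the proof, put $x=\Theta_*T/\delta^2$. For an interval $[t_0,t_1]$, let $A=\max\{a(t_0),a(t_1)\}$. Equation (\ref{eq:sum}) becomes
\[
\int_{t_0}^{t_1}\Big(\frac{d\sqrt a}{dt}\Big)^2dt\le8\Theta_*A .
\]
Take $t\in[t_0,t_1]$. If $t_1-t_0<T$, the Cauchy--Schwarz inequality gives $a(t)\le(2+16\Theta_*T)A$. Otherwise $t$ lies in a subinterval of duration $T$. On it, $\sqrt a$ varies by at least $(1-e^{-\delta/2})\sqrt{a(t)}\ge\frac\delta3\sqrt{a(t)}$, and the same inequality gives $a(t)\le72xA$. In both cases,
\begin{equation}
u(t)\le\max\{u(t_0),u(t_1)\}+\ell .
\label{eq:convex}
\end{equation}

Next let $n=\lceil512\ell^3/\delta^2\rceil$ and $W=nT$, so that $W\le513\ell^3T/\delta^2$. An interval of duration $W$ has $Q\ge512\ell^3$ and $\Lambda L\le2052\,x\ell^3A/\min a$. If $A<e^{2\ell}\min a$, Eq.~(\ref{eq:main}) would give $e^{4\ell-3}\le2052\,\ell^3e^{3\ell-10}$, which is false for $\ell\ge10$. Every such interval therefore satisfies
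\begin{equation}
\min u\le\ln A-2\ell .
\label{eq:dip}
\end{equation}
It follows that, for all $t$,
\begin{equation}
\max\{u(t-W),u(t+W)\}\ge u(t)+\ell .
\label{eq:three}
\end{equation}
Otherwise Eq.~(\ref{eq:dip}) would supply a point on each side of $t$ where $u<u(t)-\ell$, contradicting Eq.~(\ref{eq:convex}).

Set $u_j=u(jW)$ and $d_j=u_{j+1}-u_j$. By Eq.~(\ref{eq:three}), for each $j$ either $d_{j-1}\le-\ell$ or $d_j\ge\ell$. This leaves three possibilities. Either $d_j\ge\ell$ for all $j$; or $d_j\le-\ell$ for all $j$; or $d_j\le-\ell$ for all sufficiently negative $j$ and $d_j\ge\ell$ for all sufficiently positive $j$.

Intermediate times are controlled by Eq.~(\ref{eq:convex}). In a direction where $u_j\to-\infty$, apply it between consecutive multiples of $W$. In a direction where $u_j\to+\infty$, it gives $u_j\le\max\{u_0,u(t)\}+\ell$ for every $t$ beyond $jW$, so that eventually $u(t)\ge u_j-\ell$. Thus $\liminf|u|/|t|\ge\ell/W$, which implies Eq.~(\ref{eq:drift}). Where $a$ decays at this rate, the affine parameter $\int a\,dt$ of a null geodesic converges. \hfill$\square$

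Growth in both time directions, which Ref.~\onlinecite{Vieira} proposed on intuitive grounds, is therefore the only geodesically complete option under these hypotheses. The complete models of Pavlovi\'c and Sossich \cite{PS} are consistent with this conclusion, because their oscillations die out in the past.

\subsubsection{Integrability, disorder and absorption}

The action (\ref{eq:action}) is quadratic, so Corollary \ref{cor:bounded} shows that integrability does not prevent heating. Disorder in the sequence of cycles does not help either, since Theorem \ref{thm:main} applies to each realisation. Integrability or localisation in the matter sector is irrelevant as long as Eq.~(\ref{eq:action}) holds.

Matter can, however, emit and absorb gravitons. Suppose that the evolution law in Eq.~(\ref{eq:Gamma}) is replaced by
\[
\Gamma_k(L)\ge e^{-D}M_k\Gamma_k(0)M_k^{\mathsf T}.
\]
This covers independent added noise, together with phase-insensitive damping of optical depth at most $D$ at all wavenumbers. The evolution law entered the proof of Theorem \ref{thm:main} only in Eq.~(\ref{eq:ends}), whose right-hand side now gains a factor $e^D$. For $D=0$, Theorems \ref{thm:main} and \ref{thm:drift} are unchanged. In general, Eq.~(\ref{eq:master}) gains a term $D/2$, and the exponent in Eq.~(\ref{eq:exp}) is lowered by $D/8$. Exponential heating thus survives if the optical depth per swing is at most a constant smaller than $2Y^3/(3q_*\tau)$. Stronger absorption transfers the question to the matter sector, which is not treated here.

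\subsubsection{Spatial curvature and modified gravity}

Step 1 uses the whole continuum $k>0$. In a closed Universe the modes are discrete and may miss the resonance bands \cite{Graham,Mithani}, so no claim is made for curved or compact spatial sections.

Many theories of bounces replace the bracket in Eq.~(\ref{eq:action}) by $\mathcal Gh'^2-\mathcal F(\nabla h)^2$, with positive functions of time $\mathcal F$ and $\mathcal G$. The substitutions $a\to a(\mathcal{FG})^{1/4}$ and $d\eta\to(\mathcal F/\mathcal G)^{1/2}d\eta$ restore the original form \cite{AS}, and the theorems then apply to this effective geometry. Singular bounces and modified dispersion relations are not covered.

\section{Conclusions \label{sec:conclusions}}

For linearised gravitons in a flat Universe, the quantum heating problem depends on neither periodicity nor generic interactions. It follows from an inequality, Eq.~(\ref{eq:main}), between the quadratic variation of $\ln a$ and the energy densities at the two ends of any stretch of cosmic history.

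A Universe of bounded scale factor can complete of order $\ln^3|t|$ cycles of fixed amplitude without unbounded heating, and no more. A Universe whose cycles keep a bounded duration must instead change its scale at least exponentially, and is then either geodesically incomplete or growing towards both the past and the future.

The exponent in the heating law is optimal, but the numerical constants have not been optimised. Their best values remain open, as do extensions to curved spatial sections and to strongly interacting gravitons.

\end{document}
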